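# A short proof of the atomic characterization of product Hardy spaces on spaces of homogeneous type

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Yang and Zheng characterize the wavelet Hardy space $H^p(X_1\times X_2)$ on arbitrary spaces of homogeneous type by $(p,q)$-atoms of Chang–Fefferman type. We give a short proof that uses no Calderón reproducing formula and no product Littlewood–Paley theory. For $q\ge2$ we obtain the theorem as stated. For $1<q<2$ we obtain the decomposition as stated, show that the stated converse inequality is false, and repair it by adding one condition to the definition of an atom.

## 1. Introduction

**Known results.** The atomic decomposition of Euclidean product Hardy spaces is due to Chang and Fefferman [CF]. Han, Li and Lin [HLL] extended it to spaces of homogeneous type under additional geometric assumptions. Without such assumptions, Han, Li and Ward [HLW] defined $H^p$ through the wavelets of Auscher and Hytönen [AH]. These wavelets do not have bounded support. Han, Li, Pereyra and Ward [HLPW] split them into boundedly supported parts and obtained atoms that carry extra enlargement parameters.

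The strongest statement we know is [HYZ, Theorem 4.3], whose atoms have no such parameters. There the decomposition rests on a new discrete Calderón formula, obtained by inverting an operator on both $L^2$ and $H^p$. The converse uses product Littlewood–Paley theory, Journé's lemma, and a long case analysis.

**What is new.**

1. We decompose the wavelet series directly. A part of a wavelet that is $2^m$ times wider than its cube is assigned to the $m$-th ancestor of that cube. This removes the enlargement parameters, the reproducing formula and the density argument.
2. The case analysis is replaced by the tensor product of two one-parameter estimates.
3. An integral form of Journé's lemma shows that the pieces $a_R$ of an atom need only satisfy a bound on $\|\sup_R|a_R|\|_q$. This treats all $q>1$ at once, and for $q\ge2$ it is weaker than the hypothesis in [HYZ].
4. For $1<q<2$, the atoms of [HYZ] are not uniformly bounded in $H^p$. That part of their theorem therefore cannot be proved as stated, and we prove a corrected version.

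**Borrowed ideas.** The stopping time is that of [CF]. The splitting of wavelets follows [HLPW], who credit Nagel and Stein. The covering argument adapts those of Journé [J] and Pipher [P] (see also [CLMP]), and is applied as in R. Fefferman [F]. Tensoring by random signs is the classical Marcinkiewicz–Zygmund argument, also used for product Hardy spaces in [HŁ]. A condition like the stability defined below appears for $q=2$ in [CCLLO]. We prove everything we need from these sources.

## 2. Definitions and results

For $i=1,2$, let $(X_i,d_i,\mu_i)$ be a space of homogeneous type with $\mu_i(X_i)=\infty$. Let $A$ be a common quasi-triangle constant and let $X=X_1\times X_2$. We write $|E|$ for measure, and drop the index $i$ when working in one factor. Balls satisfy $0<|tB|\lesssim t^{\omega_i}|B|<\infty$ for $t\ge1$.

### Cubes and wavelets

Each factor has nested partitions $\mathcal D_k$, $k\in\mathbb Z$, into dyadic cubes [HK]. A cube $I\in\mathcal D_k$ has side length $\ell_I=\delta_i^k$, where $\delta_i\le1/2$, and
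$$B(z_I,c_\natural\ell_I)\subset I\subset B_I:=B(z_I,C^\natural\ell_I).$$
Cubes are labelled by their generation, $I^{(m)}$ is the $m$-th ancestor of $I$, and maximality refers to the ancestor order. With $\delta=\min_i\delta_i$, the quasi-triangle inequality gives
$$t2^mB_I\subset 2At\,B_{I^{(m)}}\quad(t\ge1),\qquad I^{(m)}\subset2A\delta^{-m}B_I.\tag{1}$$
In particular $|I^{(m)}|\to\infty$. A *rectangle* is a product $R=I\times J$ of cubes, and $tB_R:=tB_I\times tB_J$. We call $R$ *heavy for* a set $U$ if $|R\cap U|>|R|/2$.

The wavelets of [AH, Theorem 7.1] form a real orthonormal basis $(\psi_I)_{I\in\mathcal W_i}$ of $L^2(X_i)$, indexed by a set $\mathcal W_i$ of cubes. Put $w_I(x)=(1+d(x,z_I)/\ell_I)^{-1}$ and consider the conditions
$$
\begin{gathered}
\int\phi_I=0,\qquad |\phi_I(x)|\le K|I|^{-1/2}w_I(x)^N,\\
|\phi_I(x)-\phi_I(y)|\le K|I|^{-1/2}\Big(\frac{d(x,y)}{\ell_I}\Big)^{\alpha}\big(w_I(x)^N+w_I(y)^N\big).
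\end{gathered}\tag{2}
$$
The wavelets have mean zero, exponential decay and Hölder exponent $\eta_i\in(0,1)$. They therefore satisfy (2) with $\alpha=\eta_i$, for every $N$, with $K=K(N)$.

### The Hardy space

For $R=I\times J$ with $I\in\mathcal W_1$ and $J\in\mathcal W_2$, put $\psi_R=\psi_I\otimes\psi_J$ and $\hat f_R=\langle f,\psi_R\rangle$. For a sequence $c$ indexed by these rectangles, put
$$Sc=\Big(\sum_R|c_R|^2\frac{\mathbf 1_R}{|R|}\Big)^{1/2},\qquad Sf:=S\hat f.$$
The test space $\mathcal T=\mathrm{CMO}^p_{L^2}$ consists of those $g\in L^2(X)$ for which
$$\mathcal C_p(g)=\sup_\Omega|\Omega|^{1/2-1/p}\Big(\sum_{R\subset\Omega}|\hat g_R|^2\Big)^{1/2}<\infty .$$
Here and below, $\Omega$ denotes an open set of finite positive measure.

As in [HYZ], $H^p$ consists of those $f\in\mathcal T'$ such that $f=\sum\hat f_R\psi_R$ in $\mathcal T'$ (weak-$*$) and $\|f\|_{H^p}:=\|Sf\|_p<\infty$. A function $a\in L^q$ with $Sa\in L^p$ is identified with the element of $H^p$ having the same coefficients (see §4). For $a\in L^2$, this element is $g\mapsto\int ag$, by Parseval's identity.

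### Atoms

Let $\mathcal M(\Omega)$ be the set of maximal rectangles in $\Omega$. Let $\mathcal M_i(\Omega)$ be the set of rectangles in $\Omega$ that are maximal in the $i$-th direction. For $R=I\times J\subset\Omega$, let $\hat J$ be the coarsest ancestor of $J$ such that $I\times\hat J$ is heavy for $\Omega$. Define $\hat I$ symmetrically.

A *piece on* $R$ is a function $a_R\in L^q$ that vanishes outside $C_0B_R$ and has integral zero in each variable for almost every value of the other. A change on a null set turns "almost every" into "every".

**Definition** [HYZ, Definition 4.1]. A *$(p,q)$-atom* is a function $a$ that vanishes outside some $\Omega$, satisfies
$$\|a\|_q\le|\Omega|^{1/q-1/p},\tag{3}$$
and is a sum of pieces as follows.

* If $q\ge2$, then $a=\sum_{R\in\mathcal M(\Omega)}a_R$ and
$$\sum_R\|a_R\|_q^q\le|\Omega|^{1-q/p}.\tag{4}$$
* If $1<q<2$, then $a=\sum_{R\in\mathcal M_1(\Omega)}a_R+\sum_{R\in\mathcal M_2(\Omega)}a'_R$. For every $\epsilon>0$,
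$$\sum_{R\in\mathcal M_1(\Omega)}\|a_R\|_q^q\,(\ell_J/\ell_{\hat J})^\epsilon\le C_\epsilon|\Omega|^{1-q/p},\tag{5}$$
and symmetrically for the $a'_R$. The constants $C_\epsilon$ do not depend on $a$ or $\Omega$.

The series are understood to converge in $L^q$ in some order. The norms in (4) are taken over $X$. The definition in [HYZ] prints $L^q(\Omega)$, but the proofs there use $L^q(X)$. The pieces we construct vanish outside $\Omega$.

Call an atom *stable* if its series of pieces converges unconditionally in $L^q$ and every subseries satisfies (3).

**Theorem 1.** *Let $\max_i\frac{\omega_i}{\omega_i+\eta_i}<p\le1$, $1<q<\infty$ and $C_0\ge2A$.*

*(a) Every $f\in H^p$ is a sum $\sum_j\lambda_ja_j$ of stable $(p,q)$-atoms with $\sum_j|\lambda_j|^p\lesssim\|f\|_{H^p}^p$. When $q<2$, this holds with suitable constants $C_\epsilon$ independent of $f$.*

*(b) Let $a_j$ be $(p,q)$-atoms, assumed stable if $q<2$, and let $\sum_j|\lambda_j|^p<\infty$. Then $f=\sum_j\lambda_ja_j$ belongs to $H^p$, and $\|f\|_{H^p}^p\lesssim\sum_j|\lambda_j|^p$.*

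*In both parts the series converges unconditionally in $H^p$ and in $\mathcal T'$.*

Theorem 4.3 of [HYZ] asserts this equivalence with no mention of stability. For $q<2$, that version of (b) is false.

**Theorem 2.** *Let $X_1=X_2=\mathbb R^2$, with any cubes and wavelets as above. Let $0<p\le1<q<2$ and $C_0\ge1$. For any constants $C_\epsilon$ that allow a nonzero atom, the supremum of $\|Sa\|_p$ over all $(p,q)$-atoms is infinite.*

### Standard tools

Apart from the cubes and wavelets, we use Schur's test and four classical facts.

**(F1)** The strong maximal operator $M$, taken over products of balls, is bounded on $L^s(X)$ for $s>1$. This is the Hardy–Littlewood theorem applied in each variable.

**(F2)** For small $\theta>0$, each factor has a metric comparable to $d^\theta$ ([MS]; [He, Proposition 14.5]).

**(F3)** The Calderón–Zygmund theorem on one factor ([CW, Chapter III]; see [GLY] for vector-valued kernels). Let $T$ be an integral operator with a square-integrable kernel $k$ taking values in a Hilbert space. Suppose that its $L^2$ operator norm is at most $K$ and that
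$$\int_{d(x,z)\ge2Ad(y,z)}\|k(x,y)-k(x,z)\|\,d\mu(x)\le K\quad\text{for all }y,z.$$
Then its $L^r$ operator norm is at most $C_rK$ for $1<r\le2$.

**(F4)** Khintchine's inequality in a Hilbert space: $\mathbb E\|\sum\pm h_j\|^r\approx(\sum\|h_j\|^2)^{r/2}$ for independent random signs.

## 3. Square functions

Let $0<\alpha\le1$. An *$\alpha$-family with constant $K$* on one factor is a family $\phi=(\phi_I)_{I\in\mathcal W_i}$ of real functions satisfying (2) with $N=2\omega+3$. Put
$$S_\phi u=\Big(\sum_I|\langle u,\phi_I\rangle|^2\frac{\mathbf 1_I}{|I|}\Big)^{1/2}.$$
Let $L^r_0(B)$ denote the functions in $L^r$ that have integral zero and vanish outside the ball $B$.

**Lemma 3.** *For $1<r\le2$ we have $\|S_\phi u\|_r\lesssim K\|u\|_r$. If $u\in L^r_0(B)$ and $m\ge1$, then*
$$S_\phi u\lesssim K2^{-m\alpha}|2^mB|^{-1}\|u\|_1\quad\text{outside }2^mAB.\tag{6}$$

*Proof.* We may take $K=1$. By doubling, a ball of radius $t\delta_i^k$, $t\ge1$, contains $O(t^\omega)$ centres of cubes of $\mathcal D_k$. Summing over annuli gives
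$$\int w_I^{\omega+1}\lesssim|I|,\qquad\sum_{J\in\mathcal D_k}w_J^{\omega+1}\lesssim1.\tag{7}$$

Let $I\in\mathcal D_k$ and $J\in\mathcal D_j$ with $j\ge k$. Write $\langle\phi_I,\phi_J\rangle=\int(\phi_I-\phi_I(z_J))\phi_J$. By (2) and the inequality $w_I(z_J)w_J(x)\le Aw_I(x)$,
$$|\langle\phi_I,\phi_J\rangle|\lesssim2^{-\alpha|k-j|}(|I||J|)^{-1/2}\int(w_Iw_J)^{\omega+1}.$$
This bound is symmetric in $I$ and $J$, so (7) gives $\sum_J|\langle\phi_I,\phi_J\rangle||J|^{1/2}\lesssim|I|^{1/2}$. By Schur's test, the Gram matrix is bounded on $\ell^2$. Hence $\|S_\phi u\|_2^2=\sum_I|\langle u,\phi_I\rangle|^2\lesssim\|u\|_2^2$.

Next, $S_\phi u(x)$ is the $\ell^2$ norm of $\int k(x,y)u(y)\,d\mu(y)$, where $k(x,y)=(|I|^{-1/2}\mathbf 1_I(x)\phi_I(y))_I$. Suppose that $t:=d(x,z)\ge2Ad(y,z)>0$, so that $d(x,y)\ge t/(2A)$. For the cube $I\ni x$ of side length $\ell$,
$$w_I(y)+w_I(z)\lesssim(1+t/\ell)^{-1},\qquad|B(z,t)|\lesssim(1+t/\ell)^\omega|I|.$$
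Summing over the dyadic side lengths $\ell$, we obtain
$$\|k(x,y)-k(x,z)\|\lesssim\frac1{|B(z,t)|}\sum_\ell\Big(\frac{d(y,z)}\ell\Big)^\alpha\Big(1+\frac t\ell\Big)^{-2}\lesssim\frac{(d(y,z)/t)^\alpha}{|B(z,t)|}.$$
Taking $z$ to be the centre of $B$ gives (6). Integrating over annuli gives the kernel hypothesis of (F3). Applying (F3) to finite subfamilies, and then monotone convergence, gives the $L^r$ bound. ∎

Given families $\phi$ on $X_1$ and $\phi'$ on $X_2$, let $S_{\phi,\phi'}f=Sc$, where $c_{I\times J}=\langle f,\phi_I\otimes\phi'_J\rangle$.

**Lemma 4.** *Let $1<r\le2$, let $E_i\subset X_i$, and let $V_i$ be $L^r(X_i)$ or some $L^r_0(B_i)$. Suppose that*
$$\|S_\phi u\|_{L^r(E_1)}\le\kappa\|u\|_r\ \ (u\in V_1),\qquad\|S_{\phi'}u\|_{L^r(E_2)}\le\kappa'\|u\|_r\ \ (u\in V_2).$$
*If $f\in L^r(X)$ has $f(\cdot,y)\in V_1$ and $f(x,\cdot)\in V_2$ for almost all $y$ and $x$, then*
$$\|S_{\phi,\phi'}f\|_{L^r(E_1\times E_2)}\lesssim\kappa\kappa'\|f\|_r.$$

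*Proof.* For $v_J\in V_1$, apply the first hypothesis to finite sums $\sum\pm v_J$ and average the $r$-th powers over the signs. By (F4) and monotone convergence,
$$\int_{E_1}\Big(\sum_J(S_\phi v_J)^2\Big)^{r/2}\lesssim\kappa^r\int_{X_1}\Big(\sum_J|v_J|^2\Big)^{r/2}.$$
Fix $y$ and take $v_J(x)=|J|^{-1/2}\mathbf 1_J(y)\langle f(x,\cdot),\phi'_J\rangle$, which lies in $V_1$ by Fubini's theorem. The inequality becomes
$$\int_{E_1}S_{\phi,\phi'}f(x,y)^r\,d\mu_1(x)\lesssim\kappa^r\int_{X_1}S_{\phi'}[f(x,\cdot)](y)^r\,d\mu_1(x).$$
Integrate over $y\in E_2$ and use the second hypothesis. ∎

## 4. Enlargement and stopping time

For $U\subset X$ of finite measure and $t\ge1$, let $[U]_t$ be the union of the interiors of the sets $2AtB_R$, over all $R$ heavy for $U$. This open set contains $tB_R$ for each such $R$. On it, $M\mathbf 1_U\gtrsim t^{-\omega_1-\omega_2}$. So (F1) with $s=2$ gives
$$|[U]_t|\lesssim t^\Lambda|U|,\qquad\Lambda:=2(\omega_1+\omega_2).\tag{8}$$

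Let $Sc\in L^p$ and put $U_l=\{Sc>2^l\}$ for $l\in\mathbb Z$. Then $\sum_l2^{lp}|U_l|\approx\|Sc\|_p^p$. Let $\mathcal R_l$ consist of the wavelet rectangles that are heavy for $U_l$ but not for $U_{l+1}$. Each $R$ with $c_R\ne0$ lies in exactly one $\mathcal R_l$. For $\mathcal F\subset\mathcal R_l$, put
$$s_{\mathcal F}=\mathbf 1_{X\setminus U_{l+1}}S(c\mathbf 1_{\mathcal F}),\qquad\text{so that}\qquad s_{\mathcal F}\le2^{l+1}\mathbf 1_{[U_l]_1}.\tag{9}$$
For $R\in\mathcal F$ we have $|R|\le2|R\setminus U_{l+1}|$. By Cauchy–Schwarz, for any sequence $c'$,
$$\sum_{R\in\mathcal F}|c_Rc'_R|\le2\int_{X\setminus U_{l+1}}\sum_{R\in\mathcal F}|c_Rc'_R|\frac{\mathbf 1_R}{|R|}\le2\int s_{\mathcal F}\,Sc'.\tag{10}$$

For $g\in\mathcal T$, take $\mathcal F=\mathcal R_l$ and $c'=\hat g\mathbf 1_{\mathcal R_l}$. Then $\|Sc'\|_2\le\mathcal C_p(g)|[U_l]_1|^{1/p-1/2}$, so (8)–(10) give
$$\sum_R|c_R\hat g_R|\lesssim\mathcal C_p(g)\sum_l2^l|U_l|^{1/p}\lesssim\mathcal C_p(g)\|Sc\|_p.$$
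Thus $\sum c_R\psi_R$ converges in $\mathcal T'$ to an element with coefficients $c$. It follows that $f\mapsto\hat f$ identifies $H^p$ with $\{c:Sc\in L^p\}$, and that convergence in $H^p$ implies convergence in $\mathcal T'$.

Finally, $|c_R|\le|R|^{1/2-1/p}\|Sc\|_p$, and $S$ is countably subadditive. Hence, if $\sum_j\|f_j\|_{H^p}^p<\infty$, the series $\sum_jf_j$ converges unconditionally in $H^p$ and
$$\Big\|\sum_jf_j\Big\|_{H^p}^p\le\sum_j\|f_j\|_{H^p}^p.\tag{11}$$

## 5. Proof of Theorem 1(b)

Put $\tilde\Omega=[\Omega]_1$. Since $\Omega$ is a union of rectangles, $\Omega\subset\tilde\Omega$. For $R=I\times J\in\mathcal M(\Omega)$, let $e(R)$ be the largest integer $e\ge0$ such that
$$I\times J^{(e)}\text{ is heavy for }\Omega\qquad\text{and}\qquad I^{(e)}\times J^{(e)}\text{ is heavy for }\tilde\Omega.$$
It exists because $e=0$ qualifies and $|J^{(e)}|\to\infty$.

**Lemma 5** (Journé's lemma in integral form). *For $\epsilon>0$ and $F\ge0$,*
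$$\sum_{R\in\mathcal M(\Omega)}2^{-\epsilon e(R)}\int_RF\lesssim_\epsilon\int_{\tilde\Omega}MF.$$

*Proof.* Fix $m\ge1$ and a set $U$ of finite measure. For a cube $I$ of $X_1$, put
$$U_I=\bigcup\{J:I\times J\subset U\},\qquad D_I=I\times(U_I\setminus U_{I^{(m)}}).$$
The cubes containing a given point form a chain, and $U_I$ decreases as $I$ grows. Therefore $\sum_I\mathbf 1_{D_I}\le m\mathbf 1_U$.

Let $Y_I$ be the union of those $J$ for which $I\times J\subset U$ but $I^{(m)}\times J$ is not heavy for $U$. For such $J$ we have $|J\cap U_{I^{(m)}}|\le|J|/2$. So $D_I$ contains at least half of $I\times J$, and
$$\int_{I\times J}F\lesssim\int_{(I\times J)\cap D_I}MF.$$
Summing over the maximal such $J$, and then over $I$, gives
$$\sum_I\int_{I\times Y_I}F\lesssim m\int_UMF.\tag{12}$$
The same holds with the variables interchanged, for sets $Y'_J\times J$.

Now let $e(R)=m-1$. If $I\times J^{(m)}$ is not heavy for $\Omega$, then $R\subset Y'_J\times J$, formed with $U=\Omega$. Otherwise $I\times J^{(m)}\subset\tilde\Omega$, while $I^{(m)}\times J^{(m)}$ is not heavy for $\tilde\Omega$. In that case $R\subset I\times Y_I$, formed with $U=\tilde\Omega$.

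Distinct maximal rectangles with a common side are disjoint. So (12) gives
$$\sum_{e(R)=m-1}\int_RF\lesssim m\int_{\tilde\Omega}MF.$$
Multiply by $2^{-\epsilon(m-1)}$ and sum over $m$. ∎

**Proposition 6.** *Let $p,q$ be as in Theorem 1 and let $C_0\ge1$. Let $a=\sum_{R\in\mathcal M(\Omega)}a_R$ be a sum of pieces. Suppose that $a$ vanishes outside $\Omega$, and that both $a$ and $G:=\sup_R|a_R|$ satisfy (3). Then $\|Sa\|_p\lesssim1$.*

*Proof.* Fix $1<r<\min(q,2)$, and put $E=[\tilde\Omega]_t$ with $t=4A^2C_0$. By (8), $|E|\lesssim|\Omega|$. By Lemmas 3 and 4, $S$ is bounded on $L^r(X)$. Hölder's inequality gives
$$\int_E(Sa)^p\lesssim|\Omega|^{1-p/r}\|a\|_r^p\le|\Omega|^{1-p/q}\|a\|_q^p\le1.$$

Fix $R=I\times J\in\mathcal M(\Omega)$. Put $B=C_0B_I$, $E_0=2AB$, and $E_m=2^{m+1}AB\setminus2^mAB$ for $m\ge1$. For $u\in L^r_0(B)$ and $m\ge0$, Lemma 3 gives
$$\|S_\psi u\|_{L^r(E_m)}\lesssim\kappa_m\|u\|_r,\qquad\kappa_m:=2^{-m\eta_1}\big(|B|/|2^mB|\big)^{1-1/r}.$$
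The assumption on $p$ says that $\sigma:=\min_i\big(p\eta_i-(1-p)\omega_i\big)$ is positive. By doubling,
$$|E_m|^{1-p/r}\kappa_m^p\lesssim2^{-mp\eta_1}|2^mB|^{1-p}|B|^{p-p/r}\lesssim2^{-\sigma m}|I|^{1-p/r}.$$
Define $E'_n\subset X_2$ in the same way from $J$. By Hölder's inequality and Lemma 4,
$$\int_{E_m\times E'_n}(Sa_R)^p\lesssim2^{-\sigma(m+n)}|R|^{1-p/r}\|a_R\|_r^p\lesssim2^{-\sigma(m+n)}\int_RF,$$
where $F:=(M(G^r))^{p/r}$. The last step uses $|a_R|\le G\mathbf 1_{C_0B_R}$.

By (1), $E$ contains $2^{e(R)+1}AC_0B_R$. So only terms with $\max(m,n)>e(R)$ contribute outside $E$. Since $(Sa)^p\le\sum_R(Sa_R)^p$, Lemma 5 gives
$$\int_{X\setminus E}(Sa)^p\lesssim\sum_R2^{-\sigma e(R)}\int_RF\lesssim\int_{\tilde\Omega}MF.$$
By Hölder's inequality and (F1), first on $L^{q/p}$ and then on $L^{q/r}$,
$$\int_{\tilde\Omega}MF\lesssim|\Omega|^{1-p/q}\|F\|_{q/p}\lesssim|\Omega|^{1-p/q}\|G\|_q^p\le1.\qquad∎$$

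**Proof of Theorem 1(b).** By (11), it suffices to show that $\|Sa\|_p\lesssim1$ for each atom. If $q\ge2$, then $G^q\le\sum_R|a_R|^q$, so (4) lets us apply Proposition 6.

If $q<2$ and $a$ is stable, assign each piece to an ancestor $P\in\mathcal M(\Omega)$ of its rectangle. Let $\tilde a_P$ be the sum of the pieces assigned to $P$. By (1), it is a piece on $P$ with constant $2AC_0$. For any finite set of rectangles $P$, Jensen's inequality gives, pointwise,
$$\max_P|\tilde a_P|^q\le\mathbb E\Big|\sum_P\pm\tilde a_P\Big|^q.$$
Each signed sum is the difference of two subseries. Hence $\|\sup_P|\tilde a_P|\|_q\le2|\Omega|^{1/q-1/p}$, and Proposition 6 applies to $a/2$. ∎

## 6. Proof of Theorem 1(a)

**Lemma 7.** *On each factor we can write $\psi_I=\sum_{m\ge0}\phi^m_I$ in $L^2$, where $\phi_I^m$ vanishes outside $2^mB_I$. For a fixed $\alpha>0$, each $\phi^m$ is an $\alpha$-family with constant $K_m>0$, and $K_m\lesssim_L2^{-mL}$ for every $L$.*

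*Proof.* Take $\theta\le\eta$ in (F2). Composing the metric distance from $z_I$ with a piecewise linear function gives cutoffs $\chi_m$ such that, for a fixed $c>0$,
$$\mathbf 1_{c2^mB_I}\le\chi_m\le\mathbf 1_{2^mB_I},\qquad|\chi_m(x)-\chi_m(y)|\lesssim(d(x,y)/\ell_I)^\theta.$$
Put $u_{-1}=0$ and, for $m\ge0$,
$$\gamma_m=\frac{\int\chi_m\psi_I}{\int\chi_m},\qquad u_m=\chi_m(\psi_I-\gamma_m),\qquad\phi_I^m=u_m-u_{m-1}.$$
Then $\phi_I^m$ has integral zero and the stated support.

By (2), $|(1-\chi_m)\psi_I|\lesssim_L2^{-mL}|I|^{-1/2}w_I^{\omega+1}$. Also $\int\chi_m\psi_I=-\int(1-\chi_m)\psi_I$ and $\int\chi_m\gtrsim|I|$. So (7) gives $|\gamma_m|\lesssim_L2^{-mL}|I|^{-1/2}$. Consequently $u_m\to\psi_I$ in $L^2$, and
$$|\phi^m_I|\lesssim_L2^{-mL}|I|^{-1/2}.$$
The product rule gives, uniformly in $m$,
$$|\phi_I^m(x)-\phi_I^m(y)|\lesssim|I|^{-1/2}(d(x,y)/\ell_I)^\theta.$$
Taking the geometric mean of these two bounds,
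$$|\phi_I^m(x)-\phi_I^m(y)|\lesssim_L2^{-mL/2}|I|^{-1/2}(d(x,y)/\ell_I)^{\theta/2}.$$
Since $w_I\gtrsim2^{-m}$ on $2^mB_I$, condition (2) holds with $\alpha=\theta/2$ and $K\lesssim_L2^{m(2\omega+3-L/2)}$. As $L$ is arbitrary, the lemma follows. ∎

**The case $q\ge2$.** Let $f\in H^p$, and apply §4 to $c=\hat f$. Fix $m,n\ge0$ and $l$ with $\mathcal R_l\neq\emptyset$. For $\mathcal F\subset\mathcal R_l$, put
$$b_{\mathcal F}=\sum_{R=I\times J\in\mathcal F}c_R\,\phi^m_I\otimes\phi^n_J.$$
Let $q'$ be the conjugate exponent of $q$. By (10), Hölder's inequality, and Lemmas 3 and 4 with $r=q'$,
$$\sum_{R\in\mathcal F}|c_R\langle g,\phi_I^m\otimes\phi_J^n\rangle|\lesssim K_mK_n\|s_{\mathcal F}\|_q\|g\|_{q'}.\tag{13}$$
By (9) and dominated convergence, $\|s_{\mathcal F}\|_q\to0$ as $\mathcal F$ decreases to the empty set. By duality, each series $b_{\mathcal F}$ therefore converges unconditionally in $L^q$, and
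$$\|b_{\mathcal F}\|_q\le CK_mK_n\|s_{\mathcal F}\|_q.\tag{14}$$

Put $\Omega=[U_l]_t$ with $t=2A\delta^{-m-n}$. By (1), for each $R=I\times J\in\mathcal R_l$, the set $\Omega$ contains both $2^mB_I\times2^nB_J$ and $I^{(m)}\times J^{(n)}$. Assign $R$ to some $P\in\mathcal M(\Omega)$ that is an ancestor of $I^{(m)}\times J^{(n)}$. This partitions $\mathcal R_l$ into families $\mathcal F_P$. By (1) again,
$$2^mB_I\times2^nB_J\subset2AB_P\qquad(I\times J\in\mathcal F_P).$$
The dilation factor here does not depend on $m$ or $n$.

Thus the terms of $b_{\mathcal F_P}$ vanish outside $\Omega\cap2AB_P$. Their series therefore also converges in $L^1$, which preserves both cancellations. So $b_{\mathcal F_P}$ is a piece on $P$.

Since $q\ge2$,
$$\sum_Ps_{\mathcal F_P}^q\le\Big(\sum_Ps_{\mathcal F_P}^2\Big)^{q/2}=s_{\mathcal R_l}^q\le2^{(l+1)q}\mathbf 1_\Omega.$$
Define
$$\lambda_{l,m,n}=CK_mK_n2^{l+1}|\Omega|^{1/p},\qquad a_{l,m,n}=b_{\mathcal R_l}/\lambda_{l,m,n}.$$
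The preceding inequality and (14) give (4). Also, (9) and (14) give (3) for every subseries. Hence $a_{l,m,n}$ is a stable $(p,q)$-atom. By (8) and the rapid decay of $K_m$,
$$\sum_{l,m,n}\lambda_{l,m,n}^p\lesssim\sum_{m,n}(K_mK_n)^p\delta^{-\Lambda(m+n)}\sum_l2^{lp}|U_l|\lesssim\|f\|_{H^p}^p.$$

By part (b), the series $\sum\lambda_{l,m,n}a_{l,m,n}$ converges in $H^p$. To identify its sum, we use (13) and (14) with $q=2$. They allow the sums over $R$ and $(m,n)$ to be interchanged, so Lemma 7 gives
$$\sum_{m,n}\lambda_{l,m,n}a_{l,m,n}=\sum_{R\in\mathcal R_l}c_R\psi_R\quad\text{in }L^2.\tag{15}$$
The full sum therefore has coefficients $c$, and so equals $f$.

**The case $1<q<2$.** We use the $(p,2)$-atoms just constructed. Their pieces vanish outside $\Omega$, so Hölder's inequality gives (3) and stability in $L^q$. Regard the pieces as indexed by $\mathcal M(\Omega)\subset\mathcal M_1(\Omega)$, and take all other pieces to be zero.

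We have $\ell_J/\ell_{\hat J}\le2^{-e(R)}$ and $\|a_R\|_q^q\lesssim|R|^{1-q/2}\|a_R\|_2^q$. By Hölder's inequality and Lemma 5 with $F=1$,
$$\sum_R\|a_R\|_q^q(\ell_J/\ell_{\hat J})^\epsilon\lesssim\Big(\sum_R\|a_R\|_2^2\Big)^{q/2}\Big(\sum_R2^{-\epsilon e(R)}|R|\Big)^{1-q/2}\lesssim_\epsilon|\Omega|^{1-q/p}.$$
This is (5). The proof of Theorem 1 is complete. ∎

## 7. Proof of Theorem 2

The idea is that rectangles in $\mathcal M_1(\Omega)$ can be nested. Spreading a function evenly over $n$ generations of them multiplies $\sum\|a_R\|_q^q$ by $n^{1-q}$, so (5) can be met at no cost. Nesting is also the gap in the proof of [HYZ, Proposition 4.5] for $q<2$. There the bound of Case (II.3) must be summed over $\mathcal M_1(\Omega)$, which lacks the disjointness used when $q\ge2$.

**A consequence of §6.** If $f\in L^2(X)$ and $Sf\in L^1$, then
$$\|f\|_1\lesssim\|Sf\|_1\qquad\text{and}\qquad\int f(x,y)\,d\mu_1(x)=0\ \text{ for almost every }y.\tag{16}$$
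Indeed, the $(1,2)$-atoms of §6 have this cancellation and have $L^1$ norm at most $1$. So the atomic series converges absolutely in $L^1$. By (15), its sum is the function $f$.

**The atoms.** Let $B\subset\mathbb R^2$ be the unit disc, let $|v|>2$, and put $b=\mathbf 1_B-\mathbf 1_{B+v}$. The compact connected set $Z=\overline B\cup[0,v]\cup(\overline B+v)$ has a bounded open neighbourhood $T$ with $|T|<7$.

The maximal dyadic cubes in $T$ cover $T$. Choose finitely many, $I_1,\dots,I_s$, whose open discs $B_{I_j}$ all meet $Z$ and together cover it. By connectedness, we can number them so that each disc after the first meets an earlier one.

Then $b=\sum_jb_j$, where $b_j$ is bounded, has integral zero, and vanishes outside $B_{I_j}$. To see this, choose $j<s$ such that $O=B_{I_j}\cap B_{I_s}$ is nonempty, and put
$$b_s=b\mathbf 1_{B_{I_s}}-\frac{\mathbf 1_O}{|O|}\int_{B_{I_s}}b.$$
The function $b-b_s$ has integral zero and vanishes outside the first $s-1$ discs, so we can repeat the step.

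Fix $Q\in\mathcal D_0$ and put $\Omega=T\times B_Q$. Let $n$ be a large integer. Choose $h$ with $|h|=\mathbf 1_Q$ and with integral zero over every cube of $\mathcal D_{2n}$. Put $a=\beta\,b\otimes h$. Since $|\Omega|\le7|B_Q|$, condition (3) holds for some $\beta>0$ independent of $v$ and $n$.

For $1\le j\le s$ and cubes $J\subset Q$ of generations $n+1,\dots,2n$, put
$$a_{I_j\times J}=\frac\beta n\,b_j\otimes(h\mathbf 1_J).$$
These are finitely many pieces on rectangles of $\mathcal M_1(\Omega)$, and their sum is $a$. Take all other pieces to be zero. Since $\hat J\supset Q$, the left side of (5) is at most
$$\beta^q\,n^{1-q}\,\delta^{n\epsilon}\,|Q|\sum_j\|b_j\|_q^q.$$

By assumption some nonzero atom exists. Applying (5), or its symmetric version, to one of its nonzero pieces shows that $C_\epsilon\ge c\,\delta^{n_0\epsilon}$ for all $\epsilon>0$, with some $c>0$ and $n_0\ge0$. So for $n=n(v)$ large enough, our pieces satisfy (5) for all $\epsilon$ simultaneously. Thus $a$ is a $(p,q)$-atom.

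**Their norms.** We have $Sa=\beta\,S_\psi b\otimes S_\psi h$. Fix one wavelet $\psi_I$ on $\mathbb R^2$. Applying the inequality in (16) to $\psi_I\otimes h$ shows that $\|S_\psi h\|_1\gtrsim1$, uniformly in $n$. The function $\mathbf 1_B\otimes\psi_I$ violates the cancellation in (16), so $\|S_\psi\mathbf 1_B\|_1=\infty$.

As $|v|\to\infty$, each wavelet coefficient of $b$ tends to the corresponding coefficient of $\mathbf 1_B$. By Fatou's lemma, $\|S_\psi b\|_1\to\infty$, and hence $\|Sa\|_1\to\infty$. Finally, $\|Sa\|_2=\|a\|_2$ does not depend on $v$. Hölder's inequality then forces $\|Sa\|_p\to\infty$ for every $0<p\le1$. ∎

The applications to operators in [HYZ] do not use atoms with $q<2$, so this example does not affect them.
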